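# Stable Dynamic Screening in Amorphous Solids: Exact Solutions and Sharp Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The response of an amorphous solid to an oscillating inner boundary has been described by adding a dipole screening force $\kappa^2\boldsymbol d$ to classical elasticity, with $\kappa$ fitted at each frequency. We show that this equation is unstable at two of the three published fits. We replace it by a stable dynamics, solve that dynamics exactly in two and three dimensions, and obtain $\kappa$ as a function of frequency. It first grows linearly, as was observed, and then saturates. We then drop linearity and homogeneity. For every material that is stable in Drucker's sense we derive an upper bound on $\kappa$ whose leading coefficient is optimal. For volume-preserving plasticity we give a necessary and sufficient condition for a radial displacement profile to be attainable.

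## I. INTRODUCTION

Plastic events in amorphous solids generate quadrupolar displacement fields, and the gradients of their density act as dipoles that can screen the response to a nonuniform load [1,2]. Hentschel, Pomyalov, Procaccia and Szachter [3] carried this idea over to dynamics. They drove an annulus by an oscillating inner wall, added a force $\kappa^2\boldsymbol d$ to the elastic equation of motion, and fitted the resulting Bessel profiles to simulations of Hertzian disks. Their theory treats $\kappa$ as a constant, but the fitted values turned out to be proportional to the driving frequency.

Later work has concentrated on statics. It includes odd screening [4,5], a selection principle for the screening parameters [6], and a nonlinear theory in which a soft mode of the screened operator produces a shear band [7,8]. Tarjus, Ozawa and Biroli [9] found that an elasto-plastic model renormalizes the shear modulus but shows no dipole screening. To our knowledge, none of these works derives the frequency dependence of $\kappa$ or determines how large it can be.

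This paper has two aims. The first is a dynamical theory of dipole screening whose periodic state is stable and in which the frequency dependence of $\kappa$ is a prediction. The answer is Eqs. (15) and (16). The second is to find what can be said without any particular constitutive law. The answers are the bound (26), which allows for disorder, hysteresis and nonuniform damping, and the exact criterion (30).

Several tools are borrowed. An internal strain with a gradient energy goes back to Mindlin [10], the stability postulate to Drucker [11], and the relaxation law to Zener [12]. Circular arcs bounding complex moduli are familiar from linear relaxation [13] and from composites [14]. The averaging argument uses a second-order energy identity of the kind employed for hysteretic waves [15], localized with a weight as in Caccioppoli's inequality and the div-curl lemma [16]. Recovering a modulus from an interior displacement field is the idea behind elastography [17].

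We proceed as follows. Section II reviews the dynamics with constant $\kappa$ and exhibits its instability. Section III constructs and solves the stable theory. Section IV treats general stable plasticity. In Sect. V we compare with the numbers published in Ref. [3]; no new simulations are reported. Section VI concludes.

## II. DYNAMICS WITH A CONSTANT SCREENING PARAMETER

### A. The displacement field

We work at small strain in $n=2$ or $3$ dimensions. A solid of density $\rho$ fills $r_{\rm in}<r<R$ and sticks to both walls. The outer wall is at rest, and the inner wall moves radially by $\delta\cos\Omega t$. Let $\boldsymbol d$ be the displacement, $u={\rm sym}\nabla\boldsymbol d$ the strain, $\sigma$ the stress and $\gamma(r)\ge0$ a drag coefficient. Then

$$\rho\ddot{\boldsymbol d}+\gamma\dot{\boldsymbol d}=\nabla\cdot\sigma .\tag{1}$$

Let $C$ be the isotropic elastic tensor, with Lamé coefficients $\lambda,\mu$ and longitudinal modulus $M=\lambda+2\mu$. The screened equation of Ref. [3] is

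$$\rho\ddot{\boldsymbol d}+\gamma\dot{\boldsymbol d}=\nabla\cdot(Cu)+\kappa^2\boldsymbol d .\tag{2}$$

For a radial field $\boldsymbol d={\rm Re}[z(r)e^{-i\Omega t}]\hat{\boldsymbol r}$, define the shear strain $e$ and the operator $L$ by

$$e=z'-\frac zr,\qquad Lz=\frac{(r^ne)'}{r^n}=z''+(n-1)\Big(\frac zr\Big)' .\tag{3}$$

The amplitude of $\nabla\cdot(Cu)$ is $MLz\,\hat{\boldsymbol r}$, and likewise for any isotropic tensor with its own longitudinal modulus. Equation (2) becomes

$$MLz+(s+\kappa^2)z=0,\qquad s\equiv\rho\Omega^2+i\Omega\gamma .\tag{4}$$

For uniform $\gamma$ the solution is $z=\delta\,\Phi_K$, with $K=k^2=(s+\kappa^2)/M$ and

$$\Phi_K(r)=\Big(\frac r{r_{\rm in}}\Big)^{1-n/2}\frac{Y_{n/2}(kr)J_{n/2}(kR)-J_{n/2}(kr)Y_{n/2}(kR)}{Y_{n/2}(kr_{\rm in})J_{n/2}(kR)-J_{n/2}(kr_{\rm in})Y_{n/2}(kR)} .\tag{5}$$

This function obeys $L\Phi_K=-K\Phi_K$, $\Phi_K(r_{\rm in})=1$ and $\Phi_K(R)=0$.

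We allow $\kappa^2$ to be complex, since a fit absorbs its imaginary part into the damping. The dimensionless variables of Ref. [3] are then

$$\chi=\frac rR,\qquad \omega^2=\frac{\rho\Omega^2R^2}{M},\qquad \tilde\kappa^2=\frac{R^2\,{\rm Re}\,\kappa^2}{M},\qquad \tilde\gamma=\frac{\gamma R}{\sqrt{\rho M}} .\tag{6}$$

Reference [3] also used Bessel functions of the argument $\zeta=rk(r)$ for $\gamma\propto r^{1/2}$. This is only an approximation. For $n=2$ the Wronskian of two solutions of Eq. (4) is proportional to $1/r$, whereas that of $J_1(\zeta)$ and $Y_1(\zeta)$ is $2\zeta'/\pi\zeta$. Thus $\zeta$ would have to be a pure power of $r$, which it is not.

### B. Instability

A radial perturbation $v(r)e^{pt}$ of Eq. (2) vanishes on both walls and obeys

$$[-ML+\rho p^2+p\gamma(r)-\kappa^2]\,v=0 .$$

For real $\kappa$ and $p\ge0$ the operator is self-adjoint. Its lowest eigenvalue is continuous in $p$ and increases to infinity. At $p=0$ it equals $Mk_1^2-\kappa^2$, where $k_1^2$ is the lowest Dirichlet eigenvalue of $-L$. If $\kappa^2>Mk_1^2$, it therefore vanishes at some $p>0$. Replacing $\gamma$ by its maximum can only raise the eigenvalue, so

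$$\rho p^2+\gamma_{\max}\,p\ \ge\ \kappa^2-Mk_1^2 .\tag{7}$$

Beyond this threshold the periodic solution is unstable for every damping profile. This is the dynamical counterpart of the soft mode in Refs. [7,8].

## III. STABLE DYNAMICS WITH DIPOLE SCREENING

### A. Equations of motion

Split the stiffness as $C=C_0+G$, where $G\ge0$ is the part that plasticity can relax. Both tensors are isotropic, with longitudinal moduli $M_0>0$ and $g=M-M_0>0$. In this section $C_0$ is positive definite. Let $Q$ be the quadrupole field, normalized as a strain; only $GQ$ matters. We take the energy density

$$W=\tfrac12u:C_0u+\tfrac12(u-Q):G(u-Q)+\frac{|\boldsymbol F|^2}{2\kappa_\infty^2},\qquad \boldsymbol F\equiv-\nabla\cdot(GQ).\tag{8}$$

Here $\boldsymbol F$ is the force exerted by the dipoles, and $\kappa_\infty$ is a material constant. The stress is

$$\sigma=Cu-GQ .\tag{9}$$

When expanded, Eq. (8) contains the terms of both the quadrupole and the dipole Lagrangians of Ref. [3]. In the dipole regime the term $\frac12Q:GQ$ is usually omitted, on the grounds that it merely renormalizes the moduli [3,7]. That is true only in the absence of the gradient term, so we keep both.

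Let $Q$ relax down the energy gradient with a time constant $t_Q\ge0$, that is, $t_QG\dot Q=-\delta\!\int\! W/\delta Q$. This gives

$$Q+t_Q\dot Q=u-\kappa_\infty^{-2}\,{\rm sym}\nabla\boldsymbol F ,\tag{10}$$

with the natural boundary condition $\boldsymbol F=0$ on the walls. Applying $-\nabla\cdot G$ to both sides, we obtain the closed system

$$\begin{aligned}\rho\ddot{\boldsymbol d}+\gamma\dot{\boldsymbol d}&=\nabla\cdot(Cu)+\boldsymbol F,\\ \boldsymbol F+t_Q\dot{\boldsymbol F}&=-\nabla\cdot\big[G\,{\rm sym}\nabla(\boldsymbol d-\boldsymbol F/\kappa_\infty^2)\big].\end{aligned}\tag{11}$$

These equations are translationally invariant. The relation $\boldsymbol F=\kappa_\infty^2\boldsymbol d$ of Ref. [3] solves the second one in the formal limit $G\to\infty$. In that limit plasticity relaxes more stiffness than the solid possesses, which explains the instability of Eq. (2).

### B. Stability

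Let $\gamma\ge\gamma_{\min}>0$. The difference of two solutions, radial or not, obeys the same equations with both walls at rest. For this difference define

$$E=\int\big(\tfrac12\rho|\dot{\boldsymbol d}|^2+W\big),\qquad H=\int\big(\rho\,\boldsymbol d\cdot\dot{\boldsymbol d}+\tfrac12\gamma|\boldsymbol d|^2+\tfrac12t_Q\,Q:GQ\big).$$

Integrals without limits are over the volume of the solid. Since $W$ is quadratic, the equations of motion give

$$\dot E=-\int\big(\gamma|\dot{\boldsymbol d}|^2+t_Q\dot Q:G\dot Q\big),\qquad \dot H=\int\big(\rho|\dot{\boldsymbol d}|^2-2W\big).\tag{12}$$

The density $W$ controls both $u$ and $GQ$, so the Korn and Poincaré inequalities give $|H|\le{\rm const}\cdot E$. For small $\epsilon\le\gamma_{\min}/2\rho$, the quantity $E+\epsilon H$ is thus comparable to $E$, and its time derivative is at most $-2\epsilon E$. Every solution therefore converges exponentially to the periodic state, *for every value of $\kappa_\infty$*.

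### C. Exact solution

Take $\gamma>0$ uniform, and set $c=1-i\Omega t_Q$ and $\ell^2=g/\kappa_\infty^2$. The radial amplitudes in Eq. (11) obey

$$MLz+sz+F=0,\qquad (c-\ell^2L)F=-gLz .\tag{13}$$

The pair $z=\Phi_K$, $F=\kappa^2\Phi_K$ solves these equations when

$$MK=s+\kappa^2,\qquad \kappa^2=\frac{gK}{c+\ell^2K}.\tag{14}$$

Eliminating $K$ determines the screening parameter:

$$\ell^2\kappa^4+(Mc-g+\ell^2s)\,\kappa^2-gs=0 .\tag{15}$$

Denote the roots by $\kappa_1^2$ and $\kappa_2^2$, with $\kappa_1\to0$ as $\Omega\to0$, and let $K_j=(s+\kappa_j^2)/M$. The displacement field is

$$z(r)=\delta\,\frac{\kappa_2^2\,\Phi_{K_1}(r)-\kappa_1^2\,\Phi_{K_2}(r)}{\kappa_2^2-\kappa_1^2}.\tag{16}$$

It takes the required values on the walls. The associated force is proportional to $\Phi_{K_1}-\Phi_{K_2}$, so it vanishes there. At a double root one takes the limit.

The denominators in Eq. (5) can vanish only for real $K>0$. In that case Eq. (14) would give both ${\rm Im}\,\kappa^2=-\Omega\gamma<0$ and ${\rm Im}\,\kappa^2\ge0$. Hence Eq. (16) holds at all frequencies.

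### D. Frequency dependence of the screening parameter

In the limit of small losses, $\gamma,t_Q\to0$, we have $s=\rho\Omega^2$ and

$$\kappa_1^2=\frac{2gs}{M_0+\ell^2s+\sqrt{(M_0+\ell^2s)^2+4g\ell^2s}} .\tag{17}$$

Thus $\kappa_1$ is linear in $\Omega$ at low frequency and saturates at $\kappa_\infty$ at high frequency. A constant screening parameter is the short-wave limit of the stable theory. Since $K_1K_2=-s/M\ell^2<0$, the second term of Eq. (16) is a boundary layer. Its relative weight $|\kappa_1^2/\kappa_2^2|=\ell^2\kappa_1^4/gs$ vanishes in both limits.

With losses, expanding Eq. (15) in $\Omega$ gives

$$\begin{aligned}{\rm Re}\,\kappa_1^2&=\frac{g\rho\Omega^2}{M_0}\Big[1-\frac{M\gamma t_Q}{\rho M_0}+\frac{M\ell^2\gamma^2}{\rho M_0^2}\Big]+O(\Omega^4),\\ {\rm Im}\,\kappa_1^2&=\frac{g\gamma\Omega}{M_0}+O(\Omega^3).\end{aligned}\tag{18}$$

When $\ell$ and $t_Q$ are negligible, $\kappa_1^2=gs/M_0$. A fit to Eq. (4) with real $\kappa$ then returns

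$$\tilde\kappa=\sqrt{g/M_0}\;\omega,\qquad \gamma_{\rm fit}=\big(1+\tilde\kappa^2/\omega^2\big)\,\gamma .\tag{19}$$

The first relation is the linear law found empirically in Ref. [3]. The second ties the two fitted parameters to the true drag.

No underdamped wave exceeds this slope, whatever $\ell$ and $t_Q$ are. Indeed, if $\ell^2K=a+ib$ with $0\le b\le a$, then

$${\rm Re}\,\frac{\ell^2K}{c+\ell^2K}=\frac{a(1+a)+b(b-\Omega t_Q)}{|c+\ell^2K|^2}\le\frac{a+2a^2}{(1+a)^2}\le a .$$

Equation (14) gives ${\rm Re}\,\kappa^2\le g\,{\rm Re}\,K$, which is $\tilde\kappa^2\le(g/M_0)\omega^2$. We next show that the same slope limits nonlinear and disordered materials.

## IV. SCREENING BY GENERAL STABLE PLASTICITY

### A. The class of materials

We keep Eqs. (1) and (9), with $C_0,G\ge0$, but give up the evolution law for $Q$. The quadrupoles may depend on position and on the strain history in any way. We consider a state of period $2\pi/\Omega$ with square-integrable $\ddot{\boldsymbol d}$, $\dot u$ and $\dot Q$, and denote the cycle average by $\langle\cdot\rangle$. We call the material *stable* if at every point

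$$\langle\dot Q:G(\dot u-\dot Q)\rangle\ge0,\qquad \langle\sigma:\dot u\rangle\ge0 .\tag{20}$$

The second condition says that the material absorbs work. The first is Drucker's inequality [11] for the relaxing stress $G(u-Q)$, required only on average.

The first condition holds whenever $\dot\sigma=(C_0+T)\dot u$ with a symmetric, history-dependent tangent tensor $0\le T\le G$. The quantity averaged is then $\dot u:(T-TG^{-1}T)\dot u\ge0$, with the inverse taken on the range of $G$. This covers frozen elastic disorder and associated plasticity, perfect or hardening, with arbitrary local yield stresses.

Both conditions hold for the Zener law

$$Q+t_Q\dot Q=\alpha u,\qquad 0\le\alpha\le1,\quad t_Q\ge0,\tag{21}$$

with position-dependent coefficients. For $\alpha>0$ the two averages are $(1-\alpha)/\alpha$ and $t_Q/\alpha$ times $\langle\dot Q:G\dot Q\rangle$. For $\alpha=0$ both vanish.

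Equation (20) excludes net softening. An individual stress drop violates Drucker's inequality, so stability is an assumption about the coarse-grained material.

### B. Averaging over angles

Simulations measure the angle-averaged response at the driving frequency. Accordingly we write each field as

$$X=\langle X\rangle+{\rm Re}[\bar Xe^{-i\Omega t}]+X_f ,$$

where $\bar X$ is the first harmonic averaged over rotations and reflections. In particular $\bar{\boldsymbol d}=z(r)\hat{\boldsymbol r}$. The remainder $X_f$ contains the oscillating nonradial motion and all higher harmonics.

Averaging need not preserve Eq. (20), because localized events produce large strain fluctuations. Force balance nevertheless controls the error. In Appendix A we prove that, for every real Lipschitz weight $\varphi(r)$ and every $\eta\ge0$,

$$\int\varphi^2\Big\{{\rm Re}\big[\bar Q^*:G(\bar u-\bar Q)\big]+\eta\,{\rm Im}\big[\bar u^*:G\bar Q\big]\Big\}\ge-N_\eta ,\tag{22}$$

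where

$$N_\eta=\frac2{\Omega^2}\int\Big\langle\rho\varphi^2|\ddot{\boldsymbol d}_f|^2+(1+\eta^2)M\varphi'^2|\dot{\boldsymbol d}_f|^2\Big\rangle .\tag{23}$$

The error involves only fluctuating velocities and accelerations. No strain or stress fluctuation appears in it.

### C. An upper bound on the screening parameter

Choose $\varphi$ with $\varphi(r_{\rm in})=0$. To any profile $z$ we assign a screening parameter through

$$\rho\Omega^2+{\rm Re}\,\kappa^2=-M\,\frac{\int\varphi^2\,{\rm Re}(z^*Lz)}{\int\varphi^2|z|^2}.\tag{24}$$

This is the weighted least-squares estimate based on Eq. (4). If $z$ solves that equation with *any* damping function, true or fitted, Eq. (24) returns its screening parameter for every $\varphi$.

The averaged force balance is $-s\bar{\boldsymbol d}=\nabla\cdot\bar\sigma$. Multiply it by $\varphi^2\bar{\boldsymbol d}^*$, integrate by parts and take the real part. The drag drops out, and there are no boundary terms. With $\bar w=\bar u-\bar Q$ and $\bar V=\varphi'z\,\hat{\boldsymbol r}\otimes\hat{\boldsymbol r}$, the result is

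$$\rho\Omega^2\int\varphi^2|z|^2={\rm Re}\int(C_0\bar u+G\bar w):(\varphi^2\bar u+2\varphi\bar V)^* .\tag{25}$$

Integrating back by parts, the term with $C_0$ equals $-M_0\int\varphi^2{\rm Re}(z^*Lz)$. By Eq. (22) with $\eta=0$, the term with $G$ is at least

$$\int\big(\varphi^2\bar w^*:G\bar w+2\varphi\,{\rm Re}\,\bar V^*:G\bar w\big)-N_0\ \ge\ -g\int\varphi'^2|z|^2-N_0 .$$

In the last step we completed the square and used $\bar V^*:G\bar V=g\varphi'^2|z|^2$. Inserting Eq. (24) and passing to the variables (6), we arrive at the main bound:

$$\boxed{\ \tilde\kappa^2\ \le\ \frac g{M_0}\,(\omega^2+\Lambda)+\frac M{M_0}\,\mathcal E\ }\tag{26}$$

with

$$\Lambda=\frac{R^2\int\varphi'^2|z|^2}{\int\varphi^2|z|^2},\qquad \mathcal E=\frac{R^2N_0}{M\int\varphi^2|z|^2}.\tag{27}$$

*Equation (26) holds for every stable material, every drag profile and every frequency.* Both corrections can be computed from the displacement field. The number $\Lambda$ is set by the envelope of $z$, and $\mathcal E$ vanishes for radial, monochromatic motion.

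The coefficient of $\omega^2$ is optimal. The stable material $Q=u$ with uniform drag has $z=\delta\,\Phi_{s/M_0}$, so that $\mathcal E=0$ and $\tilde\kappa^2=(g/M_0)\omega^2$. For fixed $\varphi$ its $\Lambda$ stays bounded as $\omega\to\infty$, because $r^{n-1}|z|^2$ becomes proportional to $|\sin k(R-r)|^2$ with bounded ${\rm Im}\,k$. We do not claim that the correction terms are optimal.

If the plastic events preserve volume, $G$ has no bulk part and at most the entire shear modulus can relax. The slope is then bounded by the elastic constants alone:

$$\frac g{M_0}\le\frac\mu{\lambda+\mu}\quad(n=2),\qquad \frac g{M_0}\le\frac{4\mu}{3\lambda+2\mu}\quad(n=3).\tag{28}$$

The dipole energy of Eq. (8) can be included as well. Appendix A shows that its only effect on Eq. (26) is to add $2\ell^2\Omega^{-2}\int\varphi'^2\langle\dot Q:G\dot Q\rangle$ to $N_0$.

### D. All attainable profiles for volume-preserving plasticity

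We return to the materials of Eq. (20) and suppose that $G$ has no bulk part. Then $G\bar Q$ is traceless and uniaxial. Denoting its $rr$ component by $gq(r)$, we have

$$\nabla\cdot(G\bar Q)=g\,r^{-n}(r^nq)'\,\hat{\boldsymbol r},\qquad \bar u^*:G\bar Q=g\,e^*q,\qquad \bar Q^*:G\bar Q=g|q|^2 .$$

By Eq. (3), the force balance becomes $[r^n(Me-gq)]'=-sr^nz$. It integrates to

$$\Sigma(r)\equiv Me-gq=\frac1{r^n}\Big[R^n\sigma_w+\int_r^Rs(x)\,x^nz(x)\,dx\Big].\tag{29}$$

Since $z(R)=0$, the constant $\sigma_w$ is the amplitude of the normal stress on the outer wall. The profile and this one number thus fix the mean quadrupole field.

Consider radial, monochromatic motion, $\boldsymbol d_f=0$, as in the solutions of Ref. [3]. Then $N_\eta=0$. Since $\varphi$ and $\eta$ are arbitrary, Eq. (22) gives ${\rm Re}(e^*q)\ge|q|^2$ and ${\rm Im}(e^*q)\ge0$ at each radius. Equivalently,

$$\begin{gathered}\Sigma(r)=M_{\rm eff}(r)\,e(r)\quad\text{with}\quad M_{\rm eff}(r)\in\mathcal D,\\ \mathcal D\equiv\Big\{m:\ \Big|m-\frac{M+M_0}2\Big|\le\frac g2,\ \ {\rm Im}\,m\le0\Big\}.\end{gathered}\tag{30}$$

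Conversely, suppose that $z$ and $\sigma_w$ satisfy Eq. (30), with $\Sigma$ given by the integral in Eq. (29). Every point of the half-disc $\mathcal D$ can be written as $M-g\alpha/(1-i\Omega t_Q)$ with $0\le\alpha\le1$ and $t_Q\ge0$. The material (21) with these local coefficients has $q=\alpha e/(1-i\Omega t_Q)$, so $z$ solves its equation of motion.

We have proved that *a radial, monochromatic profile is the response of some stable volume-preserving material if and only if Eq. (30) holds for some constant $\sigma_w$.* Each radius confines $\sigma_w$ to a compact convex subset of the plane, so by Helly's theorem it suffices to test the radii three at a time. When $\boldsymbol d_f\ne0$, Eq. (22) limits the size of any violation.

Two consequences follow. First, let $\gamma$ be uniform and let $z=\delta\,\Phi_K$ be a screened Bessel profile. Put $y=r^ne$. Then $y'=-Kr^nz$, so Eq. (29) gives $r^n\Sigma=(s/K)y+c_0$ with a constant $c_0$.

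Suppose that $y$ vanishes somewhere, or that its phase turns by at least $\pi$ across the solid. Appendix B shows that this happens above an explicit threshold, which for a small hole in two dimensions is $\omega^2+\tilde\kappa^2\approx32$. If $y$ vanishes, Eq. (30) forces $c_0=0$. Otherwise there are two radii at which $1/y$ points in opposite directions, and $s/K$ is a convex combination of two values of $M_{\rm eff}=s/K+c_0/y$. In both cases $s/K\in\mathcal D$. Since $\kappa^2=MK-s$, this means

$$\Big|\frac{\kappa^2}s-\frac g{2M_0}\Big|\le\frac g{2M_0},\qquad {\rm Im}\,\frac{\kappa^2}s\ge0 .\tag{31}$$

Every such value is realized by a homogeneous material of the type (21). Above the threshold, Eq. (31) is therefore *exactly* the set of attainable screening parameters. It implies $\tilde\kappa^2\le(g/M_0)\omega^2$ with no correction term.

Second, consider quasistatic cycles, $s=0$. Now $r^n\Sigma$ is constant, and

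$$z(r)\propto r\int_r^R\frac{dx}{x^{n+1}M_{\rm eff}(x)} .$$

The ratio of $z$ to the classical static profile $z_{\rm el}$ is a ratio of two weighted averages of $1/M_{\rm eff}$. Each average lies in the disc with diameter $[1/M,1/M_0]$. Hence

$$\frac{M_0}M\le\Big|\frac{z(r)}{z_{\rm el}(r)}\Big|\le\frac M{M_0}.\tag{32}$$

Such a profile has no interior node. The sign reversals of static anomalous elasticity [1] cannot occur in this class of cyclic states. This agrees with the observation in Ref. [3] that the trained system is quasi-elastic at low frequency.

## V. COMPARISON WITH THE PUBLISHED SIMULATIONS

### A. Setup

Reference [3] reports the following fits in two dimensions, with $\tilde\gamma=\gamma_0(\chi/\chi_{\rm in})^{1/2}$. We read all three screening parameters as dimensionless.

| $\omega$ | $\tilde\kappa$ | $\gamma_0$ | $\tilde\kappa^2/\omega^2$ | $\omega^2+\tilde\kappa^2$ |
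|---|---|---|---|---|
| 1.90 | 1.8 | 0.75 | 0.90 | 6.9 |
| 4.44 | 4.5 | 0.9 | 1.03 | 40.0 |
| 6.34 | 6.5 | 1.0 | 1.05 | 82.4 |

The inner radius is $4$ before a preliminary inflation of unstated size. The stated disk number and radii give $R\approx61$ to $68$ for packing fractions between $1$ and $0.8$. We therefore take $0.057\le\chi_{\rm in}\le0.1$, which gives $\tilde\gamma<4.2$.

### B. Results

For $\chi_{\rm in}=0.1$, the trial function $v=(\chi-0.1)(1-\chi)$ gives

$$(k_1R)^2\le\frac{\int_{0.1}^1(v'^2+v^2/\chi^2)\,\chi\,d\chi}{\int_{0.1}^1v^2\chi\,d\chi}\approx\frac{0.17400}{0.010826}<16.1 .$$

A smaller hole only lowers $k_1$. The last two fits thus lie in the unstable range of Eq. (2). For the last one, Eq. (7) gives a dimensionless growth rate above $3.4$, so a perturbation grows more than 25-fold per cycle. These fits can describe the shape of the observed steady state, but Eq. (2) cannot be its equation of motion.

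The nearly constant ratio $\tilde\kappa^2/\omega^2$ is what Eq. (19) predicts, with $M_0\approx M/2$. The data show no sign of the saturation in Eq. (17). Within the stable theory they therefore measure a relaxation of the modulus and leave the dipole constant $\kappa_\infty$ undetermined.

A slope of one is too large for volume-preserving events. By Eq. (28), these give $g/M_0<1$ when $\lambda>0$, and $g/M_0\le1/2$ when $\lambda\ge\mu$. Read as uniformly damped Bessel profiles, the last two fits are above the threshold of Sect. IV D and violate Eq. (31) for every $\lambda>0$.

With arbitrary damping and $\lambda\ge\mu$, Eq. (26) admits the last fit only if $\Lambda+3\mathcal E\ge44$. To estimate $\Lambda$, take an envelope $\chi|z|^2\propto e^{-2b\chi}$ with $b\approx1.5$, the largest fitted attenuation. The weight $\varphi=e^{b\chi}\sin[\pi(\chi-\chi_{\rm in})/(1-\chi_{\rm in})]$ then gives $\Lambda=b^2+\pi^2/(1-\chi_{\rm in})^2<15$.

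The published slope thus points to softening, to large fluctuations, or to a bulk modulus below the one used to define $\omega$, as nonaffine relaxation could produce [18]. This inference is only indicative. Reference [3] does not list its moduli, its fitting formula is approximate, and its disks have a contact viscosity that neither continuum theory includes. Equations (26) and (30) can be applied directly to the raw displacement data, without a fit.

## VI. CONCLUSIONS AND OPEN DIRECTIONS

Keeping the quadrupole and dipole energies together gives a dynamics of screening that is stable and exactly solvable. The screening parameter, previously fitted at each frequency, follows from three material constants through Eq. (15). Its linear growth reflects the relaxation of the modulus. The specific signature of dipoles is its saturation, which would be worth seeking at higher frequencies.

The slope $\sqrt{g/M_0}$ is also the optimal limit for all stable materials, up to the explicit corrections in Eq. (26). For volume-preserving events the attainable radial responses are completely characterized by Eq. (30).

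We have not computed $g$, $t_Q$ and $\kappa_\infty$ from the particle interactions, nor extended the exact criterion to dilatant events. The bounds also leave out motion dominated by avalanches, for which Drucker's inequality can fail even on average. A measured violation of Eq. (26), with independently known moduli and negligible $\ell$, would be direct evidence of that regime.

## APPENDIX A: THE AVERAGED STABILITY INEQUALITY

Put $w=u-Q$, so that $\sigma=C_0u+Gw$. Equation (20) implies

$$I\equiv\int\varphi^2\big\langle\dot\sigma:\dot u-\dot u:C_0\dot u-\dot w:G\dot w+\eta\Omega\,\sigma:\dot u\big\rangle\ge0 .\tag{A1}$$

Static parts do not contribute to $I$. The map $X\mapsto{\rm Re}[\bar Xe^{-i\Omega t}]$ is an orthogonal projection. It commutes with space and time derivatives, with isotropic tensors, and with multiplication by functions of $r$. Hence $I=\bar I+I_f$ without cross terms, and the remainder fields satisfy Eq. (1) with $\boldsymbol d_f=0$ on the walls. Direct substitution shows that $\bar I$ is $\Omega^2/2$ times the left side of Eq. (22).

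To bound $I_f$, multiply the equation for the remainder by $\varphi^2\ddot{\boldsymbol d}_f$ and by $\varphi^2\dot{\boldsymbol d}_f$ in turn, and integrate by parts in space and time. With $V={\rm sym}(\nabla\varphi\otimes\dot{\boldsymbol d}_f)$,

$$\begin{aligned}\int\varphi^2\langle\dot\sigma_f:\dot u_f\rangle&=\int\big\langle\rho\varphi^2|\ddot{\boldsymbol d}_f|^2-2\varphi\,\dot\sigma_f:V\big\rangle,\\ \int\varphi^2\langle\sigma_f:\dot u_f\rangle&=-\int\big\langle\gamma\varphi^2|\dot{\boldsymbol d}_f|^2+2\varphi\,\sigma_f:V\big\rangle .\end{aligned}\tag{A2}$$

Dropping the nonpositive drag term, we obtain

$$I_f\le\int\rho\varphi^2\langle|\ddot{\boldsymbol d}_f|^2\rangle-\sum_{(A,X)}\int\big\langle\varphi^2\dot X:A\dot X+2\varphi(\dot X+\eta\Omega X):AV\big\rangle ,\tag{A3}$$

where $(A,X)$ runs over $(C_0,u_f)$ and $(G,w_f)$.

Each $X$ is periodic with zero mean, so $\langle X:A\dot X\rangle=0$ and $\Omega^2\langle X:AX\rangle\le\langle\dot X:A\dot X\rangle$. Therefore

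$$\big\langle(\dot X+\eta\Omega X):A(\dot X+\eta\Omega X)\big\rangle\le(1+\eta^2)\langle\dot X:A\dot X\rangle .$$

By the Cauchy–Schwarz inequality, each average under the sum in Eq. (A3) is at least $-(1+\eta^2)\langle V:AV\rangle$. The two tensors $A$ add up to $C$. Since $\mu\le M$,

$$V:CV=\varphi'^2\big(M\dot d_{f,r}^2+\mu|\dot{\boldsymbol d}_{f,\perp}|^2\big)\le M\varphi'^2|\dot{\boldsymbol d}_f|^2 .\tag{A4}$$

Thus $I_f\le\Omega^2N_\eta/2$, and $\bar I\ge-I_f$ yields Eq. (22).

When the dipole energy is present, the strain that drives the quadrupoles is $u-\kappa_\infty^{-2}{\rm sym}\nabla\boldsymbol F$, as in Eq. (10). It replaces $u$ in the first condition of Eq. (20). Using $\boldsymbol F=0$ on the walls, we find for $\eta=0$

$$\begin{aligned}I&\ge\kappa_\infty^{-2}\int\varphi^2\langle G\dot Q:\nabla\dot{\boldsymbol F}\rangle\\&=\kappa_\infty^{-2}\int\big\langle\varphi^2|\dot{\boldsymbol F}|^2-2\varphi\varphi'\,\dot{\boldsymbol F}\cdot(G\dot Q)\hat{\boldsymbol r}\big\rangle\ \ge\ -\ell^2\int\varphi'^2\langle\dot Q:G\dot Q\rangle .\end{aligned}\tag{A5}$$

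The last step completes the square and uses $|(G\dot Q)\hat{\boldsymbol r}|^2\le g\,\dot Q:G\dot Q$, which follows from Cauchy–Schwarz and the analogue of Eq. (A4) for $G$. The bound on $I_f$ is unchanged. This gives the addition to $N_0$ stated in Sect. IV C.

## APPENDIX B: THE PHASE OF THE SHEAR STRAIN

For $z\propto\Phi_K$, the function $y=r^ne$ obeys

$$(r^{-n-1}y')'+Kr^{-n-1}y=0,\qquad y'(R)=0 .\tag{B1}$$

Normalize it by $y(R)=1$. Let $0<\nu_1<\nu_2<\dots$ be the eigenvalues of this problem with $y(r_{\rm in})=0$. We show that the hypothesis of Sect. IV D holds whenever

$${\rm Re}\,K\ge\tfrac12(\nu_1+\nu_2).\tag{B2}$$

For real $K\ge\nu_1$, the function $y$ has a zero by Sturm's theorem. For nonreal $K$ it has none, since a zero would give a self-adjoint problem a nonreal eigenvalue. By conjugation we may take ${\rm Im}\,K>0$.

The value $y(r_{\rm in})$ is an entire function of $K$ of order $1/2$, and it equals $1$ at $K=0$. Hadamard's factorization gives $y(r_{\rm in})=\prod_j(1-K/\nu_j)$. The phase accumulated between the walls is continuous in $K$ and vanishes as $K\to0$. Its magnitude is therefore

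$$\sum_j{\rm arccot}\,\frac{\nu_j-{\rm Re}\,K}{{\rm Im}\,K},$$

with every term in $(0,\pi)$. Under Eq. (B2) the first two terms already add up to at least $\pi$.

For $n=2$ we have $y\propto r^2[Y_2(kr)J_1(kR)-J_2(kr)Y_1(kR)]$. As $r_{\rm in}\to0$, the numbers $R\sqrt{\nu_j}$ tend to the positive zeros $3.832,\ 7.016,\dots$ of $J_1$. In this limit Eq. (B2) becomes $\omega^2+\tilde\kappa^2\gtrsim32$.
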